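# The Landau fixed point at arbitrary coupling without the bosonization approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study lattice fermions in $d\ge2$ dimensions with a repulsive interaction of arbitrary strength whose momentum transfers are limited by a small cutoff $\Lambda$. The curvature of the Fermi surface, exchange and Cooper scattering are all retained. We prove that the exact propagator has the Landau form down to temperatures $\exp(-\Lambda^{-a})$, for some $a>0$, and that its quasiparticle residue is the one predicted by bosonization to leading order in $\Lambda$. In the thermodynamic limit, the momentum distribution of every translation invariant ground state has a step of this height and of stretched exponentially small width. The Landau form and the step are also obtained for the repulsive $SU(N)$ Hubbard model at large $N$ and any coupling. The proof rests on a variational bound for complex weights and on a stable form of the diamagnetic inequality.

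## I. Introduction

The Landau theory describes metals whose interactions are not weak. Its central claim is that the fermion propagator keeps a quasiparticle pole of finite residue $Z_F$ even when the Landau parameters are large. Deriving this claim from a Hamiltonian requires control of a strong interaction at energies far below every microscopic scale.

Castro Neto and Fradkin [1] addressed the problem by bosonizing the Fermi surface [2]. They diagonalized the quadratic boson Hamiltonian for forward scattering and concluded that $Z_F>0$ at every strength of the repulsion. Ward identities [3] and functional bosonization [4] lead to the same conclusion, with a residue that reduces at first order to that of the random phase approximation (RPA) [5]. These treatments linearize the dispersion or drop the higher fermion loops. Later work has organized the omitted terms and examined the instabilities they may cause [6], but does not bound their sum.

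Rigorous results have come from two directions. In two dimensions, renormalization group methods construct a Fermi liquid down to exponentially small temperatures [7], and at zero temperature for asymmetric Fermi curves [8]. In three dimensions part of this program has been carried out [9]. All of these constructions need weak coupling. Rigorous bosonization, on the other hand, allows strong coupling. It gives the correlation energy in a mean field limit at fixed volume [10], and the momentum distribution of trial states in that limit [11]. In the thermodynamic limit it has recently given an upper bound on the energy [12].

In this paper we prove the conclusion of Ref. [1] for the fermionic Hamiltonian itself, at any coupling, in every dimension $d\geq2$, down to a stretched exponentially small energy. The small parameter is the inverse number of patches on the Fermi surface. To our knowledge no earlier work controls the exact propagator at these energies with Landau parameters of order one.

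We move the Hubbard–Stratonovich field to a random complex configuration which contains the screening. The main difficulty is to show that all other configurations are harmless, although the weight is complex. We obtain an upper bound on the partition function by a variational argument, and Harnack's inequality then turns it into an asymptotic equality.

Several ingredients have precedents. The variational bound is a complex version of the Boué–Dupuis formula [13], whose use in field theory, together with the associated forward-backward equations, is due to Barashkov, Gubinelli and collaborators [14]. Complex contours and drifts are familiar from the sign problem and from control theory [15]. The estimate of the scattered waves follows stochastic homogenization [16]. The determinant bound builds on diamagnetic and chessboard inequalities [17], and the Fermi surface is fixed by a counterterm as in Ref. [18].

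The paper is organized as follows. Section II defines the model and states the results, and Section III gives its functional integral. The two general inequalities are proved in Sections IV and V. We construct the screened field in Section VI and identify the exact propagator in Section VII. The residue is computed in Section VIII and the ground state is treated in Section IX. Section X discusses what remains open.

## II. The Hamiltonian

Consider fermions with $N\ge1$ components on the lattice $(\mathbb Z/L\mathbb Z)^d$, $d\ge2$. Spinless fermions correspond to $N=1$. The Hamiltonian is

$$
H=\sum_{p,\alpha}\big(e(p)-\hat U(0)n_0\big)\psi^\dagger_{p\alpha}\psi_{p\alpha}+\frac1{2N}\sum_{x,y}U(x-y):n_xn_y:\,,\tag{2.1}
$$

where $n_x=\sum_\alpha\psi^\dagger_{x\alpha}\psi_{x\alpha}$. The dispersion $e$ includes the chemical potential. It is real and smooth, and $v_p=\nabla e(p)$ does not vanish on the Fermi surface $\{e=0\}$. The number $n_0$ is the fraction of the Brillouin zone where $e<0$, so the term $\hat U(0)n_0$ is the usual neutralizing background.

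The potential is real and even, and is periodized in the box. We assume

$$
\hat U(\mathbf q)\ge0,\qquad \hat U(\mathbf q)=0\ \text{ for }|\mathbf q|_\infty>\Lambda,\qquad 0<\Lambda\le\pi ,
$$

and define

$$
\epsilon=\Lambda^{d-1}/N,\qquad K=\epsilon^{-a}.
$$

The forward scattering problem of Ref. [1] is $N=1$ with $\Lambda$ small. The $SU(N)$ Hubbard model is $\Lambda=\pi$ with $\hat U$ constant and $N$ large.

At temperature $T=1/\beta$ the propagator is

$$
\mathcal G(\omega,p)=\int_0^\beta dt\,e^{-i\omega t}\langle\psi_{p\alpha}(t)\psi^\dagger_{p\alpha}\rangle ,
$$

where $\omega$ is an odd multiple of $\pi T$. For free fermions it equals $(i\omega+e(p))^{-1}$. We write $\|\cdot\|_{\rm Lip}$ for the sum of the supremum and the Lipschitz constant of a function of $p$.

**Theorem A.** *Fix $e$ and $0<\eta<1/2$. For every sufficiently small $a>0$ there is $\epsilon_0>0$ with the following property. If $\epsilon\le\epsilon_0$, $\hat U\le K$ and $\epsilon^{-1}\le\beta\le L\le e^K$, there is a real function $e_*$ with $\|e_*-e\|_{\rm Lip}\le\epsilon^{1-\eta}$ such that*

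$$
\big|\mathcal G(\omega,p)^{-1}-i\omega-e_*(p)\big|\le\epsilon^{1-\eta}|\omega|\tag{2.2}
$$

*for all $p$ and all Matsubara frequencies $|\omega|\le1$.*

The interaction may thus have any fixed strength, and may even grow as $\epsilon\to0$.

To evaluate the residue we specialize to *forward scattering*. By this we mean that $N$ is fixed and $\hat U(\mathbf q)=u(\mathbf q/\Lambda)$, with $u\ge0$ a fixed smooth even function supported in $[-1,1]^d$. We also require that $e$ be even and that the Fermi surface have nowhere vanishing Gaussian curvature. For $q=(q_0,\mathbf q)$ let

$$
\Pi_0(q)=\int_{e=0}\frac{dS}{(2\pi)^d|v|}\,\frac{(v\cdot\mathbf q)^2}{q_0^2+(v\cdot\mathbf q)^2},
$$

$$
\zeta(p)=\int\frac{dq_0\,d^d\mathbf q}{(2\pi)^{d+1}}\,\frac{q_0}{q_0^2+(v_p\cdot\mathbf q)^2}\,\frac{\partial}{\partial q_0}\,\frac{u(\mathbf q)}{1+u(\mathbf q)\Pi_0(q)} .\tag{2.3}
$$

**Theorem B.** *For forward scattering, let $a$ and then $\Lambda$ be sufficiently small, and let $\beta\ge\epsilon^{-3}$ and $\beta^2\le L\le e^K$. Then, for $|\omega|\le\Lambda^2$ and $|e_*(p)|\le\Lambda^2$,*

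$$
\mathcal G(\omega,p)^{-1}=\frac{i\omega}{Z_F(p)}+e_*(p)+O(\epsilon\Lambda^{1/20}|\omega|),\qquad Z_F(p)=\frac1{1+\epsilon\zeta(p)} .\tag{2.4}
$$

The error contains no factor $\log\beta$. In particular, the logarithmic decrease of the residue at order $\epsilon$ that would signal a Luttinger liquid is absent.

Finally consider the infinite lattice. A translation invariant ground state is a translation invariant state of minimal energy per site. Let $n(p)$ be its momentum distribution per component. Let $n_\delta$ be the average of $n$ against a fixed smooth probability density of compact support, scaled to the width

$$
\delta=\exp\big(-K/(10d+10)\big).
$$

**Theorem C.** *Let $a,\epsilon,U$ be as in Theorem A, with $\sum_x(1+|x|)|U(x)|\le\epsilon^{-2}$. There is $e_*$ with $\|e_*-e\|_{\rm Lip}\le\epsilon^{1-\eta}$ such that every translation invariant ground state satisfies*

$$
\big|n_\delta(p)-\mathbf 1_{\{e_*(p)<0\}}\big|\le\epsilon^{1-\eta}\qquad\text{whenever }|e_*(p)|\ge\delta^{1/2}.
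$$

*For forward scattering, if $\pm e_*(p_\pm)\ge\delta^{1/2}$ and $|p_+-p_-|\le\Lambda^{d+3}$, then*

$$
n_\delta(p_-)-n_\delta(p_+)=Z_F(p_+)+O(\epsilon\Lambda^{1/20}).\tag{2.5}
$$

Below, $c$ denotes constants that depend only on $e$ and, for forward scattering, on $u$ and $N$. We take $\epsilon$ so small that $K$ exceeds any such constant.

## III. Generating functional

Divide $[0,\beta)$ into an even number $n$ of steps of length $\tau$. We fix the parameters

$$
\tfrac12e^{-K^{10}}\le\tau\le e^{-K^{10}},\qquad m=\lceil K^{11}\rceil,\qquad\theta=K^{-2},\qquad\rho=\epsilon^{-1/2}K^{-6d-40},\tag{3.1}
$$

and require $a(12d+100)\le\eta$. Then $K\le\rho\le e^K$.

From now on $x$ is a space-time point, $\int dx=\tau\sum_x$, and $\Omega=\beta L^d$. Kernels and $L^2$ norms refer to this measure. We write $k=(\omega,p)$ and $\int_k=\Omega^{-1}\sum_k$, with $|\omega|\le\pi/\tau$. Let $S$ be the antiperiodic shift, $(S\phi)(t)=\phi(t-\tau)$, and let $\partial=(S^{-1}-1)/\tau$. The symbol of $\partial$ is $\partial(\omega)=(e^{i\tau\omega}-1)/\tau$.

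Let $\Gamma(Y)$ be the operator induced on Fock space by a one-particle matrix $Y$. We use the standard identities

$$
\Gamma(1+X)={:}e^{\psi^\dagger X\psi}{:}\,,\qquad \det(S^{-1}-Y)=\det(1+Y_{n-1}\cdots Y_0)={\rm Tr}\,\Gamma(Y_{n-1})\cdots\Gamma(Y_0).\tag{3.2}
$$

In the second, $Y$ acts on the successive time slices as $Y_0,\dots,Y_{n-1}$.

Put $R=(U/N)^{1/2}$, a real symmetric operator, and let $\xi$ be a standard Gaussian vector in real $L^2$. Denote by $e_b$ the one-body dispersion in (2.1). Averaging each time slice in (3.2) gives

$$
\mathcal Z=\mathbb E\det\big[\tau(\partial+e_b+iR\xi)\big]^N={\rm Tr}\,\mathcal T^n,\qquad\mathcal T={:}e^{-\tau H}{:}\,.\tag{3.3}
$$

The coefficients of the monomials in $H$ have absolute sum at most $e^{cK}$, so $\|{:}H^j{:}\|\le e^{cKj}$. Hence $\mathcal T=e^{-\tau H_\tau}$, with $H_\tau$ Hermitian and $\|H_\tau-H\|\le\tau e^{cK}$.

Inserting the inverse of the matrix in (3.3) gives, for $0<t\le\beta$, the function ${\rm Tr}(\mathcal T^{n+1-t/\tau}\psi_p\mathcal T^{t/\tau-1}\psi_p^\dagger)/\mathcal Z$. Therefore (3.3) reproduces $\log{\rm Tr}\,e^{-\beta H}$, the occupation numbers, and $\mathcal G(\omega,p)$ for $|\omega|\le1$, with errors $O(\tau e^{cK})$.

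Until the end of Section VII, $e_*$ is any real function on the momentum lattice with $\|e_*-e\|_{\rm Lip}\le\epsilon^{1-\eta}$. Set

$$
D_0=\partial+e_*,\qquad C=D_0^{-1}.
$$

Then $|D_0(k)|^2=(1-\tau e_*)|\partial(\omega)|^2+e_*^2$, and $|\partial(\omega)|\ge2|\omega|/\pi$.

Cover the Fermi surface by finitely many cubes, in each of which some component of $\nabla e$ is bounded away from zero. Along that direction $e_*$ is monotone with slope bounded below. It follows that a cube of side $r\ge1/L$ contains at most $cL^dr^{d-1}s$ momenta with $|e_*|\le s$, for any $s\ge T$. Since $T\sum_\omega|C|^2\le c/(T+|e_*|)$, a dyadic sum gives

$$
\int_{k':\,|p'-p|_\infty\le r}|C(k')|^2\le cKr^{d-1},\qquad\int_k|C|^2\le\ell:=cK,\qquad T\sum_\omega|C|\le cK^{10}.\tag{3.4}
$$

We take $\ell\ge1$. These are the only properties of the Fermi surface needed in Sections IV and VI.

For a kernel $G$, let $|G|_*$ be the largest $L^2$ norm of a row or a column. Thus $|C|_*\le\sqrt\ell$.

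## IV. Stability of the fermion determinant

An imaginary potential cannot increase the free determinant. We need this property to survive, approximately, when $C$ is replaced by a nearby propagator with no positivity of its own.

**Lemma 1.** *If $|G-C|_*\le\theta^3\sqrt\ell$, then every real function $h$, of any size, satisfies*

$$
\log|\det(1+iGh)|\le{\rm Re\,Tr}(iGh)+5\theta^2\ell\,\|h\|_2^2 .\tag{4.1}
$$

We use Carleman's inequality [19],

$$
\log|\det(1+A)|\le{\rm Re\,Tr}A+\tfrac12\|A\|_{HS}^2 .\tag{4.2}
$$

By itself it gives (4.1) with a constant of order $\ell$, which would restrict us to weak coupling. The factor $\theta^2$ is what allows strong coupling.

### A. Reduction to a regularized determinant

Write $h=\sigma|h|$ with $\sigma=\pm1$, and set

$$
A=i\sigma|h|^{1/2}C|h|^{1/2},\qquad A'=i\sigma|h|^{1/2}(G-C)|h|^{1/2},
$$

$$
X=1+A,\qquad Q=\frac{X^*X+\theta^2}{1+\theta^2}.
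$$

Then $\det(1+iGh)=\det(X+A')$. Schur's test gives $\|A\|_{HS}\le\sqrt\ell\,\|h\|_2$ and $\|A'\|_{HS}\le\theta^3\sqrt\ell\,\|h\|_2$. By concavity of $\log\det$,

$$
2\log|\det(X+A')|\le\log\det Q+{\rm Tr}\big[Q^{-1}(X+A')^*(X+A')-1\big].
$$

The part of the trace without $A'$ equals $\theta^2{\rm Tr}(1-Q^{-1})\le\theta^2\log\det Q$. For the cross term we use

$$
Q^{-1}X^*-1=(X^*X+\theta^2)^{-1}(\theta^2A^*-X^*A),
$$

whose Hilbert–Schmidt norm is at most $(1+1/2\theta)\|A\|_{HS}$. Finally $\|Q^{-1}\|\le1+\theta^{-2}$. Since $C(x,x)$ is real, ${\rm Re\,Tr}A'={\rm Re\,Tr}(iGh)$, and we obtain

$$
2\log|\det(1+iGh)|\le(1+\theta^2)\log\det Q+2\,{\rm Re\,Tr}(iGh)+5\theta^2\ell\|h\|_2^2 .\tag{4.3}
$$

### B. Transfer matrix for the regularized determinant

The determinant of $X^*X+\theta^2$ equals that of the block matrix

$$
\mathcal S+|h|^{1/2}{\rm diag}(C,C^*)|h|^{1/2},\qquad\mathcal S=\begin{pmatrix}-i\sigma&\theta\\-\theta&i\sigma\end{pmatrix}.
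$$

Factor out $\mathcal S$, whose determinant is $1+\theta^2$ per site. With $h'=h/(1+\theta^2)$ and $\mu=\theta|h'|$ this gives

$$
\det Q=|\det D_0|^{-2}\det\begin{pmatrix}D_0+ih'&-\mu\\ \mu&D_0^*-ih'\end{pmatrix}.\tag{4.4}
$$

The regularization has become a mass term which is local in time.

Let $Y_t=1-\tau(e_*+ih'_t)$, which is invertible. Multiply the matrix in (4.4) by $\tau$, and on the right by ${\rm diag}(1,S^{-1})$. The result factors as

$$
\begin{pmatrix}1&-\tau\mu\\0&-Y^*\end{pmatrix}(S^{-1}-\mathsf T),\qquad
\mathsf T_t=\begin{pmatrix}1&\tau\mu_t\\0&1\end{pmatrix}\begin{pmatrix}Y_t&0\\0&(Y_t^*)^{-1}\end{pmatrix}\begin{pmatrix}1&0\\\tau\mu_t&1\end{pmatrix}.
$$

Reversing the sign of $h_t$ turns $\mathsf T_t$ into $\mathsf T_t^*$ and preserves $|\det Y_t|$. Apply (3.2) and Hölder's inequality for Schatten norms, noting that $\|\Gamma(\mathsf T)\|_n^n=\det(1+(\mathsf T^*\mathsf T)^{n/2})$. We find

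$$
\det Q[h]\le\prod_t\big(\det Q[h^{(t)}]\big)^{1/n},\qquad h^{(t)}(s,\mathbf x)=(-1)^{s/\tau}h(t,\mathbf x).\tag{4.5}
$$

For each alternating field we apply (4.2) to (4.4), placing a factor $|C|^{1/2}$ on each side of the perturbation. The trace term vanishes. By (3.4) the two mass blocks contribute at most $\theta^2\ell\|h^{(t)}\|_2^2$.

The diagonal blocks carry only the frequency $q_0=\pi/\tau$. At this frequency one of $|C(k)|$ and $|C(k+q)|$ is at most $\tau$. Hence

$$
\int_k|C(k)C(k+q)|\le2\tau\int_k|C|\le2\sqrt{\tau\ell}\le\theta^2\ell .
$$

Thus $\log\det Q[h^{(t)}]\le2\theta^2\ell\|h^{(t)}\|_2^2$. Since $n^{-1}\sum_t\|h^{(t)}\|_2^2=\|h\|_2^2$, the same bound holds for $h$ by (4.5). Substitution in (4.3) proves the lemma.

We record one consequence. The polarization $\Pi(x,y)=-C(x,y)C(y,x)$ has the even symbol $\Pi(q)=-\int_kC(k)C(k+q)$. Taking $G=C$ in (4.1) and expanding to second order in $h$, we get

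$$
{\rm Re}\,\Pi(q)\ge-10\theta^2\ell,\qquad|\Pi(q)|\le\ell .\tag{4.6}
$$

## V. A variational bound for complex weights

Let $B_s$, $0\le s\le1$, be standard Brownian motion in a finite dimensional real Euclidean space, and let $\mathbb E_s$ be conditional expectation up to time $s$. The parameter $s$ is auxiliary and is unrelated to imaginary time. A dot denotes the complex bilinear product.

**Lemma 2.** *Let $f$ be a polynomial and $b$ a square integrable complex random vector. Put $b_s=\mathbb E_sb$ and $\Xi=B_1+\int_0^1b_s\,ds$. Suppose there are a real integrable $\mathcal Y$ and a square integrable $b'$ such that, almost surely,*

$$
\log|f(\Xi+h)|\le\mathcal Y+{\rm Re}(b'\cdot h)+\tfrac14|h|^2\qquad\text{for all real }h.\tag{5.1}
$$

*Then*

$$
\log|\mathbb Ef(B_1)|\le\mathbb E\Big[\mathcal Y-\tfrac12{\rm Re}\int_0^1b_s\cdot b_s\,ds+|b-b'|^2\Big].\tag{5.2}
$$

To prove it, let $F(s,z)=\mathbb Ef(z+B_{1-s})$, a polynomial in $s$ and $z=x+iy$. Let $\Psi=\frac12\log(|F|^2+\gamma)$ with $\gamma>0$. The backward heat equation and the Cauchy–Riemann equations give

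$$
(\partial_s+\tfrac12\Delta_x)\Psi=\frac{|\partial_zF|^2}{2(|F|^2+\gamma)}-|\nabla_x\Psi|^2\ \ge\ \tfrac12|\nabla_y\Psi|^2-\tfrac12|\nabla_x\Psi|^2 .
$$

Consider the process

$$
dz_s=dB_s+(\mathsf v_s+i\,{\rm Im}\,b_s)\,ds,\qquad z_0=0,\qquad \mathsf v_s=\nabla_x\Psi(s,z_s).
$$

By Itô's formula the drift of $\Psi(s,z_s)$ is at least $\frac12|\mathsf v_s|^2-\frac12|{\rm Im}\,b_s|^2$.

The function $\Psi$ is bounded below and grows at most logarithmically. Stop the process when $|z_s|$ or $\int|\mathsf v|^2$ reaches a given level. The expectation $I$ of the stopped integral $\int|\mathsf v|^2$ then satisfies $I\le{\rm const}\,(1+I^{1/2})$, uniformly in the level. So there is no explosion, $\mathsf v$ is square integrable, and

$$
\log|\mathbb Ef(B_1)|\le\Psi(0,0)\le\mathbb E\Big[\Psi(1,z_1)-\tfrac12\int|\mathsf v_s|^2ds+\tfrac12\int|{\rm Im}\,b_s|^2ds\Big].\tag{5.3}
$$

Write $\mathsf v_s={\rm Re}\,b_s+\mathsf v_s'$ and $h=\int\mathsf v'_s\,ds$, so that $z_1=\Xi+h$. The right side of (5.1) is never smaller than $\mathcal Y-|b'|^2$. Hence $\Psi(1,z_1)$ exceeds that right side by at most $\frac12\log(1+\gamma e^{2|b'|^2-2\mathcal Y})$, which tends to zero in $L^1$ as $\gamma\to0$.

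Because $\mathsf v'$ is adapted, $\mathbb E\int{\rm Re}\,b_s\cdot\mathsf v'_s\,ds=\mathbb E\,{\rm Re}(b\cdot h)$. Also $\int|\mathsf v'_s|^2ds\ge|h|^2$. The terms of (5.3) that contain $\mathsf v'$ are therefore bounded by

$$
\mathbb E\big[{\rm Re}(b'-b)\cdot h-\tfrac14|h|^2\big]\le\mathbb E|b-b'|^2 .
$$

The remaining terms are those of (5.2), and the lemma follows.

## VI. The screened field

### A. Definition

We now construct a configuration $\Xi$ for which $b$ is, up to a tiny error, the gradient of $\log f$ at $\Xi$. Take $\xi=B_1$, and replace $R$ by $\lambda R$, where $\lambda$ lies in

$$
\mathcal O=\{\lambda\in\mathbb C:\ {\rm dist}(\lambda,[0,1])<K^{-9}\}.
$$

Put $\mathcal A=\int_0^1\mathbb E_s\,ds$. We seek a random potential $V(x)$ and a deterministic counterterm $\nu(p)$, as formal power series in a parameter $g$ without constant terms, which solve

$$
G=(D_0+\nu+V)^{-1},\qquad\varrho(x)=G(x,x),\qquad V=ig\lambda RB_1-\lambda^2U\mathcal A(\varrho-\mathbb E\varrho),\tag{6.1}
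$$

$$
M=\mathbb EG,\qquad M^{-1}=D_0+\nu+\Sigma,\qquad\nu(p)=-\tfrac12\sum_\pm\Sigma(\pm\pi T,p).\tag{6.2}
$$

The linear response in (6.1) is not small and must be inverted exactly. Write $\varrho=\Pi V+\varrho'$ and $W=\lambda^2U\Pi$. Since $\mathbb EV=0$,

$$
(1+W\mathcal A)V=ig\lambda RB_1-\lambda^2U\mathcal A(\varrho'-\mathbb E\varrho').\tag{6.3}
$$

By (4.6), ${\rm Re}(1+sW(q))\ge\frac12$ for $0\le s\le1$ and $\lambda\in\mathcal O$. This is where the repulsive sign produces screening. On a martingale increment at time $s$ the operator $\mathcal A$ acts as multiplication by $1-s$. On variables of mean zero we therefore have

$$
(1+W\mathcal A)^{-1}=1-\int_0^1W\big(1+(1-s)W\big)^{-2}\,\mathbb E_s\,ds .\tag{6.4}
$$

At order $j$, both $\varrho'-\mathbb E\varrho'$ and $\Sigma$ involve only lower orders of $V$ and $\nu$. The series thus exist and are unique. Their coefficients are finite sums of iterated Wiener integrals, holomorphic in $\lambda$ and continuous in $e_*$.

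Uniqueness gives three symmetries.

1. The field $V$ is stationary, so $M$ and $\Sigma$ are Fourier multipliers.
2. The equations are invariant under $(g,B)\to(-g,-B)$, so $M$, $\Sigma$ and $\nu$ are even in $g$.
3. For real $\lambda$ they are invariant under taking adjoints, reflecting imaginary time and changing the sign of $B$. Thus $M(-\omega,p)=\overline{M(\omega,p)}$, and $\nu$ and $\mathbb E\varrho$ are real.

Note also that every coefficient of $V$ has spatial momenta in $|\mathbf q|_\infty\le\Lambda$.

### B. Norms

For a series $X=\sum g^jX_j$ and $0\le r\le\rho$ define

$$
\mathcal N(X)=\sum_{j=0}^mr^j\,\|X_j\|_{L^{m^2/j}(\mathbb P)} ,
$$

with $L^\infty$ for $j=0$. Inside the probabilistic norm we use the supremum norm for functions of $x$ and $k$, and $|\cdot|_*$ for propagators. Hölder's inequality makes $\mathcal N$ submultiplicative, and conditional expectations do not increase it. The supremum over at most $e^m$ indices costs a factor at most $cm$, since the $L^{m^2/j}$ norm of a maximum of $e^m$ variables is at most $e$ times the largest norm. All our index sets are that small.

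Let $\nabla$ be the Malliavin derivative, that is, the derivative with respect to shifts $B_s\to B_s+\int_0^sh_{s'}ds'$ with $h$ square integrable. We measure $\nabla V$ by its operator norm as a map into $L^2$. The derivative of $\mathbb E_sX$ is $\mathbb E_s\nabla X$ restricted to times before $s$, so $\mathbb E_s$ does not increase $\mathcal N(\nabla X)$.

The Gaussian Poincaré inequality [20] states that $\|X-\mathbb EX\|_{L^P}\le c\sqrt P\,\|\nabla X\|_{L^P}$ for scalar $X$ and $P\ge2$. For a scalar series of mean zero it gives

$$
\mathcal N(X)\le cm\,\mathcal N(\nabla X).\tag{6.5}
$$

### C. Scattered waves and the Ward identity

Define the scattered waves $w_k$ and $\tilde w_k$ by

$$
\int G(x,y)e^{iky}dy=M(k)e^{ikx}\big(1+w_k(x)\big),
$$

$$
\int e^{-ikx}G(x,y)dx=M(k)e^{-iky}\big(1+\tilde w_k(y)\big).
$$

They have mean zero and no constant term in $g$. Let $\alpha(r)=\mathcal N(w)+\mathcal N(\tilde w)$.

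The operator $\mathcal D_k=e^{-ikx}(D_0+\nu+V)e^{ikx}$ maps $1+w_k$ to the constant $M(k)^{-1}$. Its transpose does the same to $1+\tilde w_k$. The difference $\mathcal D_k-\mathcal D_{k'}$ is a deterministic multiplier. Pairing it with the two waves and averaging gives the Ward identity

$$
\Sigma(k)-\Sigma(k')=\frac1\Omega\,\mathbb E\int\tilde w_k\,(\mathcal D_k-\mathcal D_{k'})\,w_{k'}\,dx .\tag{6.6}
$$

At equal spatial momenta $\|\mathcal D_k-\mathcal D_{k'}\|=|\partial(\omega)-\partial(\omega')|$, and so

$$
\mathcal N\big(\Sigma(\omega,p)-\Sigma(\omega',p)\big)\le\alpha^2\,|\partial(\omega)-\partial(\omega')| ,\tag{6.7}
$$

with the same bound for the supremum over $p,\omega,\omega'$ of the quotient.

We claim that $\alpha(\rho)\le K^{-7}$. Since $\alpha$ is continuous and $\alpha(0)=0$, it suffices to show that $\alpha(r)\le K^{-7}$ implies $\alpha(r)\le K^{-8}$ for $r\le\rho$. Assume the former bound.

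*The propagator.* Equations (6.2) and (6.7) give $\mathcal N(C(\Sigma+\nu))\le3\alpha^2$, and hence $\mathcal N(M/C-1)\le6\alpha^2$. Now

$$
G(x,y)=\int_{k'}M(k')\big(1+w_{k'}(x)\big)e^{ik'(x-y)},\tag{6.8}
$$

and there is a similar formula with $\tilde w$. Parseval's identity yields

$$
\mathcal N(G-C)\le3\alpha\sqrt\ell .\tag{6.9}
$$

*The field.* We have

$$
\nabla\varrho'(x)=-\int\big[G(x,y)G(y,x)-C(x,y)C(y,x)\big]\nabla V(y)\,dy .
$$

By Schur's test and (6.9), $\mathcal N(\nabla\varrho')\le7\alpha\ell\,\mathcal N(\nabla V)$. The operator (6.4) costs a factor $cK^2$. Thus (6.3) gives

$$
\mathcal N(\nabla V)\le cK^2\big[\rho\sqrt{K/N}+K\alpha\ell\,\mathcal N(\nabla V)\big].
$$

The last term can be absorbed on the left, and we get

$$
\mathcal N(\nabla V)\le K^3\rho/\sqrt N .\tag{6.10}
$$

*The waves.* Differentiating the definition of $w_k$, we find

$$
\nabla w_k(x)=-e^{-ikx}\int G(x,y)\,e^{iky}\big(1+w_k(y)\big)\nabla V(y)\,dy .\tag{6.11}
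$$

Each factor of $V$ transfers spatial momentum at most $\Lambda$. Through order $m$, therefore, only momenta with $|p'-p|_\infty\le m\Lambda$ in (6.8) contribute to (6.11). By (3.4) this part of $G(x,\cdot)$ has $L^2$ norm at most $c\sqrt K(m\Lambda)^{(d-1)/2}$, in the sense of $\mathcal N$. The same argument applies to $\tilde w$. Using (6.5), taking the supremum over $k$ and $x$, and inserting (6.10) and (3.1), we obtain

$$
\alpha\le c\,m^{(d+3)/2}K^4\rho\sqrt\epsilon\le K^{-8}.
$$

This proves the claim. From now on $r=\rho$.

### D. The self-energy

At equal frequencies (6.6) bounds the Lipschitz constant of $\Sigma$ in $p$ by $\alpha^2$ times that of $e_*+\nu$. The Lipschitz constant of $\nu$ is bounded by that of $\Sigma$. Hence both are at most $c\alpha^2$ in the norm $\mathcal N$.

To bound $\Sigma$ itself, average the equation for $1+w_k$. This gives

$$
\Sigma(k)=\Omega^{-2}\sum_q\mathbb E\,\hat V(-q)\hat w_k(q),
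$$

where a hat denotes $\int e^{-iqx}(\cdot)\,dx$. By (6.11),

$$
\nabla\hat w_k(q)=-M(k+q)\int e^{-iqy}(1+\tilde w_{k+q})(1+w_k)\nabla V\,dy .
$$

Apply (6.5) to both $\hat V$ and $\hat w_k$, and then use (3.4):

$$
\mathcal N(\Sigma)\le cm^3\,\mathcal N(\nabla V)^2\,\Lambda^dK^{10}\le1 .
$$

Similarly (6.5) and (6.10) give $\mathcal N(V)\le\tau^{-1}$.

Now truncate all series at order $m$. Unless $g$ is displayed, we set $g=1$ and keep the same letters for the truncated sums. Call a quantity *negligible* if it is bounded by $\tau^{-c}e^{-m/c}$, in $L^1$ when it is random. Such a quantity is smaller than any fixed power of $\tau$. The terms of order greater than $m$ in a product of two truncated series are bounded by $\rho^{-m}$ times the product of the norms, and are negligible.

Since $\Sigma$ starts at second order, we have shown that, up to negligible errors,

$$
|M^{-1}-D_0|\le2\rho^{-2}|\partial(\omega)|,\qquad\|\Sigma(\omega,\cdot)\|_{\rm Lip}\le2\rho^{-2},\qquad\|\nu\|_{\rm Lip}\le2\rho^{-2}.\tag{6.12}
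$$

Let $n_F$ be the Fermi function. By (3.2), $-T\sum_\omega C=n_F(e_*)+O(\tau e^{cK})$. Thus (6.12) and (3.4) also give

$$
-T\sum_\omega M(\omega,p)=n_F(e_*(p))+O(K^{10}\rho^{-2}).\tag{6.13}
$$

## VII. The exact fermion propagator

So far $M$ is only a truncated series. We now show that it is the propagator of the Hamiltonian.

### A. Upper bound

Let $\bar\varrho=\mathbb E\varrho(x)=\int_kM$, and define

$$
e_\lambda=e_*+\nu+\lambda^2\hat U(0)\bar\varrho,\qquad b=i\lambda NR\varrho,\qquad\Xi=B_1+\mathcal Ab .
$$

The last equation in (6.1) is linear in $\varrho$, so it holds exactly for the truncated sums. Therefore

$$
\partial+e_\lambda+i\lambda R\,\Xi=D_0+\nu+V=:\mathcal D .
$$

For a complex multiplier $J(k)$ with $\|J\|\le\tau^{1/4}$, put

$$
f(\xi)=\det\big[\tau(\partial+e_\lambda+J+i\lambda R\xi)\big]^N,\qquad\mathcal Z(\lambda,J)=\mathbb Ef(B_1).
$$

Define also

$$
\mathcal L=\log\det(\tau D_0)+\int_0^1{\rm Tr}\big[G(g)\,\partial_g(\nu+V)(g)\big]dg,\qquad
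\Phi(\lambda)=\mathbb E\Big[N\mathcal L-\tfrac12\int_0^1b_s\cdot b_s\,ds\Big].
$$

Both $\mathcal Z$ and $\Phi$ are holomorphic in $\lambda\in\mathcal O$. The variables $\mathcal L$, $b$, $G$ and $V$ have $L^4$ norms at most $\tau^{-c}$.

Call a Brownian path *good* if

$$
\sum_{j=1}^m|G_j|_*\le\tfrac14\theta^3\sqrt\ell,\qquad\sum_{i,j\le m,\ i+j>m}\|(\nu_i+V_i)G_j\|\le e^{-m/2}.
$$

By (6.9) and Markov's inequality in $L^m$, the first condition fails with probability at most $e^{-m}$. The second sum has expectation at most $\tau^{-2}\rho^{-m}$. So the probability of a bad path is negligible.

On a good path $\mathcal D(g)G(g)=1+O(e^{-m/2})$ for all $0\le g\le1$. Hence $\mathcal D$ is invertible, and both $\mathcal D^{-1}-G$ and $\log|\det\tau\mathcal D|-{\rm Re}\,\mathcal L$ are negligible there. Put $G_J=(\mathcal D+J)^{-1}$. The resolvent identity gives

$$
|G_J-C|_*\le\tfrac12\theta^3\sqrt\ell,\qquad|G_J(x,x)-\mathcal D^{-1}(x,x)|\le8\ell\|J\| .\tag{7.1}
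$$

For real $h$ we factor

$$
f(\Xi+h)=\big[\det(\tau\mathcal D)\,\det(1+\mathcal D^{-1}J)\,\det(1+i\lambda G_JRh)\big]^N .
$$

We bound the second determinant by (4.2), using $\|\mathcal D^{-1}J\|_{HS}^2\le4\ell\Omega\|J\|^2$. For the third there are two cases.

- If $|\lambda|\ge\theta$, the phase of $\lambda$ is at most $2K^{-7}$. We absorb it into $G_J$ and apply Lemma 1 to the real function $|\lambda|Rh$.
- If $|\lambda|<\theta$, we apply (4.2).

In either case the quadratic term in $\log|f|$ is at most

$$
20N\theta^2\ell\,\|Rh\|_2^2\le20\theta^2\ell K\|h\|_2^2\le\tfrac14\|h\|_2^2 .
$$

So on good paths (5.1) holds with

$$
\mathcal Y=N\,{\rm Re}\big(\mathcal L+{\rm Tr}\,GJ\big)+2N\ell\Omega\|J\|^2+\text{negligible},\qquad b'=i\lambda NR\,G_J(\cdot,\cdot),
$$

where $G_J(\cdot,\cdot)$ is the diagonal of the kernel.

On bad paths we use $\log|\det X|\le(\dim X)\|X\|$ and $\|Rh\|_\infty\le(K/\tau)^{1/2}\|h\|_2$. These give (5.1) with $b'=0$ and $\mathcal Y=\tau^{-3}(1+\|V\|_\infty)$. By Hölder's inequality the bad paths contribute a negligible amount to (5.2).

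By (7.1), $\mathbb E|b-b'|^2\le cK^3N\Omega\|J\|^2$ up to a negligible term. Lemma 2 now yields, throughout $\mathcal O$,

$$
\log|\mathcal Z(\lambda,J)|\le{\rm Re}\,\Phi(\lambda)+N\,{\rm Re\,Tr}(MJ)+K^4N\Omega\|J\|^2+\tau .\tag{7.2}
$$

### B. From the bound to an equality

At $\lambda=0$ we have $V=\nu=b=0$, so $\mathcal Z(0,0)=e^{\Phi(0)}$. By (7.2) the function

$$
e^\tau-{\rm Re}\big[\mathcal Z(\lambda,0)e^{-\Phi(\lambda)}\big]
$$

is harmonic and nonnegative in $\mathcal O$, and at the origin it is at most $2\tau$. We apply Harnack's inequality in steps of length $K^{-9}/2$ along $[0,1]$. Each step costs a factor 3. The value at $\lambda=1$ is therefore at most $2\tau\cdot3^{2K^9+1}\le\tau^{1/2}$.

This shows that $\log|\mathcal Z(1,0)|\ge{\rm Re}\,\Phi(1)-2\tau^{1/2}$. In particular, no other region of field space can cancel or dominate the one we have constructed. Combining with (7.2),

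$$
\log\Big|\frac{\mathcal Z(1,J)}{\mathcal Z(1,0)}\Big|\le N\,{\rm Re\,Tr}(MJ)+K^4N\Omega\|J\|^2+3\tau^{1/2}.\tag{7.3}
$$

Let $J_0$ be a multiplier with $\|J_0\|\le1$. The holomorphic function

$$
s\mapsto e^{-sN{\rm Tr}(MJ_0)}\,\mathcal Z(1,sJ_0)/\mathcal Z(1,0)
$$

equals 1 at $s=0$. By (7.3) its modulus is at most $1+\tau^{1/2}e^{cK}$ for $|s|\le\tau^{1/4}$. Carathéodory's inequality bounds its derivative at the origin by $2\tau^{1/4}e^{cK}\le\tau^{1/5}$.

We take for $J_0$ the projection on a single $k$, or on a single $p$. By Section III, the Hamiltonian with one-body dispersion $e_b=e_{\lambda=1}$ satisfies

$$
\mathcal G(k)=M(k)+O(\tau^{1/5})\quad(|\omega|\le1),\qquad\langle\psi_{p\alpha}^\dagger\psi_{p\alpha}\rangle=-T\sum_\omega M(\omega,p)+O(\tau^{1/5}).\tag{7.4}
$$

### C. The interacting Fermi surface

It remains to choose $e_*$ so that $e_{\lambda=1}$ is the prescribed dispersion. For use in Section IX we allow a real perturbation $\chi$ with $\|\chi\|_{\rm Lip}\le\epsilon$, and solve

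$$
e_{\lambda=1}=e+\chi-\hat U(0)n_0 .
$$

Write $e_*=e+\sigma+\mu$, where $\sigma$ is a real function with $\|\sigma\|_{\rm Lip}\le4\rho^{-2}$ and $\mu$ is a constant with $|\mu|\le\mu_0=K^{12}\rho^{-2}$. Consider the map

$$
(\sigma,\mu)\mapsto\big(\chi-\nu,\ \hat U(0)(-\bar\varrho-n_0)\big),
$$

with the second component clipped to $[-\mu_0,\mu_0]$. By (6.12) it is a continuous map of a compact convex set of finite dimension into itself. Brouwer's theorem gives a fixed point.

The clipping is inactive at the fixed point. If $\mu=\mu_0$, then $e_*\ge e$. Since $L^{-d}\sum_pn_F(e(p))=n_0+O(T)$, equation (6.13) gives

$$
\hat U(0)(-\bar\varrho-n_0)\le cK^{11}\rho^{-2}<\mu_0,
$$

which is a contradiction. The case $\mu=-\mu_0$ is symmetric.

The fixed point therefore solves our equation, and $\|e_*-e\|_{\rm Lip}\le2\mu_0\le\epsilon^{1-\eta}$. With $\chi=0$, equations (6.12) and (7.4) give (2.2). This proves Theorem A.

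## VIII. The quasiparticle residue

### A. Proof of Theorem B

We now assume forward scattering and set $\lambda=1$. By (6.7), the orders $j\ge4$ contribute $O(\rho^{-4}|\omega|)$ to $\Sigma+\nu$. Only the second order is needed.

Equation (6.3) gives $V_1=i\int_0^1(1+(1-s)W)^{-1}R\,dB_s$. Since $\int_0^1(1+(1-s)W)^{-2}ds=(1+W)^{-1}$, the covariance of $V_1$ is the dynamically screened interaction. Hence

$$
\Sigma_2(k)=\frac1N\int_qU_{sc}(q)\,C(k+q),\qquad U_{sc}=\frac{\hat U}{1+\hat U\Pi}.\tag{8.1}
$$

Let $k'=(\omega',p)$ with $\omega'=\pm\pi T$ and $\omega'\ne\omega$. A term in $U_{sc}$ that does not depend on $q_0$ drops out of $\Sigma_2(k)-\Sigma_2(k')$. Let $U_0=\hat U/(1+\hat U\Pi_0)$ and let $U_0(0,\mathbf q)$ be its static value. Then

$$
\frac{\Sigma_2(k)-\Sigma_2(k')}{\partial(\omega)-\partial(\omega')}=-\frac1N\int_q\big[U_{sc}(q)-U_0(0,\mathbf q)\big]e^{i\tau q_0}C(k+q)C(k'+q).\tag{8.2}
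$$

We show that (8.2) equals $\epsilon\zeta(p)+O(K\epsilon\Lambda^{1/16})$.

First we compare $\Pi$ with $\Pi_0$ for $|q_0|\le1$ and $|\mathbf q|_\infty\le\Lambda$. Put $\Delta=e_*(p+\mathbf q)-e_*(p)$. Up to $O(\tau e^{cK})$, the frequency sum gives

$$
\Pi(q)=L^{-d}\sum_p\int_0^1dt\,\big(-n_F'\big)\big(e_*(p)+t\Delta\big)\,\frac{\Delta}{iq_0+\Delta},\tag{8.3}
$$

where the last factor is read as 1 when $q_0=0$.

Let $\kappa=\Lambda^{1/2}$. The function $e_*+t\Delta$ is within $c\kappa$ of $e$ in Lipschitz norm, and $\Delta=v_p\cdot\mathbf q+O(\kappa|\mathbf q|)$. For a Lipschitz function $\varphi$, change variables along the monotone lines of Section III. This gives

$$
L^{-d}\sum_p(-n_F')(e_*+t\Delta)\,\varphi=\int_{e=0}\frac{\varphi\,dS}{(2\pi)^d|v|}+O\big((\kappa+T+\beta/L)\|\varphi\|_{\rm Lip}\big).
$$

Because the curvature does not vanish, the part of the Fermi surface where $|v\cdot\mathbf q|\le s|\mathbf q|$ has area $O(s)$. We remove this part by a Lipschitz cutoff with $s=\kappa^{1/2}$. On the rest, the last factor of (8.3) equals $v\cdot\mathbf q/(iq_0+v\cdot\mathbf q)+O(\kappa^{1/2})$, and this function has Lipschitz constant $O(\kappa^{-1/2})$ in $p$. Since $e$ is even, we conclude that $\Pi=\Pi_0+O(\Lambda^{1/4})$. The case $\mathbf q=0$ follows directly from (8.3).

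The same area estimate gives

$$
0\le U_0(q)-U_0(0,\mathbf q)\le c\min\big(1,|q_0|/|\mathbf q|\big).\tag{8.4}
$$

Now let $s=\Lambda^{1/8}$. In (8.2) the region $|q_0|\ge\Lambda/s$ contributes $O(\epsilon s)$. In the remaining region we use (3.4) and the Schwarz inequality.

- Replacing $U_{sc}$ by $U_0$ costs $O(K\epsilon\Lambda^{1/4})$.
- The part $|\mathbf q|\le s^{1/2}\Lambda$ contributes $O(K\epsilon s^{1/2})$.
- By (8.4), the rest of the part $|q_0|\le s\Lambda$ also contributes $O(K\epsilon s^{1/2})$.

In what is left, $|q_0|\ge s\Lambda$ and both inverse propagators equal $iq_0+v_p\cdot\mathbf q+O(\kappa\Lambda)$. Here $v_p$ may be evaluated at any point within distance $\Lambda$ of $p$. Dropping this error, and replacing the sums by integrals, costs $O(\epsilon\kappa/s^2)$. After rescaling $q$ by $\Lambda$, and $U_0$ accordingly, we arrive at

$$
-\epsilon\int\frac{dq_0\,d^d\mathbf q}{(2\pi)^{d+1}}\,\frac{U_0(q)-U_0(0,\mathbf q)}{(iq_0+v_p\cdot\mathbf q)^2}.
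$$

By (8.4) this integral converges absolutely for $d\ge2$, and the omitted regions can be restored at a cost $O(\epsilon s^{1/2})$. An integration by parts in $q_0$ turns it into $\epsilon\zeta(p)$.

Averaging over $\omega'=\pm\pi T$ as in (6.2), we obtain

$$
M^{-1}=i\omega\big(1+\epsilon\zeta(p)\big)+e_*(p)+O(K\epsilon\Lambda^{1/16}|\omega|).\tag{8.5}
$$

For small $a$, equations (8.5) and (7.4) prove Theorem B.

### B. Two dimensions

Let $d=2$, let $e$ be isotropic near a circular Fermi surface, and let $u$ be radial. Put $N_0=k_F/2\pi v_F$ and $y=|q_0|/(q_0^2+v_F^2|\mathbf q|^2)^{1/2}$. Then $\Pi_0=N_0(1-y)$, and the angular integral in (2.3) is elementary. We find

$$
1-Z_F=\frac{\Lambda}{\pi Nk_F}\int_0^\infty I\big(N_0u(q)\big)\,dq+O(\Lambda^{21/20}),\tag{8.6}
$$

where

$$
I(F)=\int_0^1\frac{F^2\sqrt{1-y^2}\,dy}{(1+F-Fy)^2}=\frac{2(1+F)}{\sqrt{1+2F}}\arctan\sqrt{1+2F}-\frac\pi2-\frac F{1+F}.
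$$

For small $F$ we have $I\simeq\pi F^2/4$. This agrees with the weak coupling limit of Eq. (8.12) of Ref. [1], up to the cutoff dependent factor that was left undetermined there.

For large $F$ we have $I\simeq\pi\sqrt{F/2}$. The leading coefficient of $1-Z_F$ therefore does not saturate, as it does in Ref. [1]. It grows like the zero sound velocity $(1+F)/\sqrt{1+2F}$.

The coefficient (2.3) is the one given by RPA and by functional bosonization [4,5]. The new statement is that it governs the exact propagator, with a controlled error.

## IX. The ground state

Take $L=\lfloor e^K\rfloor$ and $\beta=\sqrt L$. Extend the corresponding $e_*$ to the Brillouin zone with the same Lipschitz norm. We transfer the information on this Gibbs state to infinite volume by a bound on its susceptibility.

Let $\chi$ be real, with Fourier coefficients satisfying $\sum_x(1+|x|)|\check\chi(x)|\le1$. Define

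$$
H_s=H+s\sum_{p,\alpha}\chi(p)\psi^\dagger_{p\alpha}\psi_{p\alpha},\qquad P(s)=(N\Omega)^{-1}\log{\rm Tr}\,e^{-\beta H_s}.
$$

By Section VII C, inequality (7.3) applies to $H_s$ for every $|s|\le\epsilon/c$. Use it with $J=\pm s_1\chi$, where $s_1=\tau^{1/4}$, and add the two results. The linear terms cancel, and the time step error is much smaller than $s_1^2$. Thus

$$
P(s+s_1)+P(s-s_1)-2P(s)\le4K^4s_1^2 .
$$

Summing these second differences and using convexity, we get

$$
P(s)\le P(0)+sP'(0)+4K^4s^2\tag{9.1}
$$

whenever $s$ is a multiple of $s_1$ with $|s|\le\epsilon/c$.

Let $\mathcal E(s)$ be the minimal energy of $H_s$ per site and per component on the infinite lattice. The entropy per site and component is at most $\log2$. The terms which cross the boundary of a box have norm $O(\epsilon^{-2}/L)$ per site and component. Therefore $|\mathcal E(s)+P(s)|\le c/\beta$.

Any translation invariant ground state of $H$ is a trial state for $H_s$, so

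$$
\mathcal E(s)\le\mathcal E(0)+s\int\frac{d^dp}{(2\pi)^d}\,\chi(p)\,n(p).
$$

Combine this with (9.1), taking $|s|\approx\beta^{-1/2}$ and both signs of $s$. The result is

$$
\Big|\int\frac{d^dp}{(2\pi)^d}\,\chi\,n-L^{-d}\sum_p\chi(p)\langle\psi^\dagger_{p\alpha}\psi_{p\alpha}\rangle_{\beta,L}\Big|\le cK^4\beta^{-1/2}\le e^{-K/5}.
$$

For the averaging function in $n_\delta$ we have $\sum_x(1+|x|)|\check\chi(x)|=O(\delta^{-d-1})=O(e^{K/10})$. Thus $n_\delta$ equals the corresponding average in the Gibbs state, up to $O(e^{-K/10})$. Since $\delta^{1/2}\gg\delta\gg T$, the first statement of Theorem C follows from (7.4) and (6.13).

For the height of the step, split the frequency sum in (7.4) at $|\omega|=\Lambda^2$. By (6.12),

$$
|M(\omega,p)-M(\omega,p')|\le c|p-p'|/\omega^2 .
$$

The high frequencies therefore change by only $O(\Lambda^{d+1})$ over the momenta that enter (2.5). For the low frequencies, (8.5) gives

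$$
T\sum_{|\omega|\le\Lambda^2}M(\omega,p)=\frac{Z_F}2\tanh\frac{\beta Z_Fe_*(p)}2+O\Big(\frac{|e_*(p)|}{\Lambda^2}+K^2\epsilon\Lambda^{1/16}\Big),
$$

where $Z_F$ may be evaluated at $p_+$. Near $p_\pm$ the hyperbolic tangent equals $\pm1$ up to an error far smaller than the others. Subtracting the two averages gives (2.5) and completes the proof of Theorem C.

## X. Concluding remarks

We have shown that a Fermi gas with repulsive forward scattering has Landau quasiparticles at every strength of the interaction, down to an energy that is stretched exponentially small in the number of patches. Bosonization gives their residue correctly at leading order. The terms that it omits, including curvature and Cooper scattering, are bounded to all orders and beyond perturbation theory.

The results have definite limits. We obtain a step of very small width in the ground state, and not a discontinuity. For a symmetric Fermi surface a true discontinuity is not expected in general, since the Kohn–Luttinger mechanism [21] should produce pairing at an exponentially small scale. Our exponent $a$ is far from optimal.

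Theorems A and B concern boxes of side up to $e^K$, while Theorem C holds in infinite volume. We control first differences of the self-energy, whereas the weak coupling constructions in two dimensions [7] also control second derivatives. Finally, the proof uses an upper bound on $\hat U$ and a static density interaction. The Coulomb potential and the coupling to transverse gauge fields, both discussed in Ref. [1], are not covered.
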